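\documentclass[aps, prd, preprint, tightenlines, nofootinbib]{revtex4}
\usepackage{amssymb, amsmath}
\newcommand{\irm}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Bose-Einstein Statistics and Condensation of Gravitons\\ in High-Energy Scattering to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The number of gravitons exchanged in the ladder approximation to high-energy scattering is Poisson distributed. We determine this distribution to all classical orders in two settings: axisymmetric beam collisions in the reduced-action model of Amati, Ciafaloni and Veneziano, and a massless probe of a Schwarzschild black hole in any dimension $D \geq 4$. In both, the eikonal is exactly the logarithm of the partition function of an ideal Bose gas, and the Poisson law is its Boltzmann limit. The chemical potential vanishes at the threshold of collapse or capture. Beyond threshold, the absorption exponent is $2\pi$ times the number of levels below the chemical potential. It saturates at half the black-hole entropy for beams, and at the entropy gained by the black hole for the probe. For all beams of bounded density we prove the critical exponent $3/2$, locate the critical energy within a factor $3^{1/4}$, and show that gravitons in excess of a critical number condense into clusters of unbounded size.
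\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

If a black hole is a state of many gravitons, this should be visible in a collision that forms one. Dvali and Gomez have proposed that the state is a Bose-Einstein condensate, and that its formation is a phase transition of the exchanged gravitons \cite{Dvali}. At large impact parameter the exchange is under control, since ladder diagrams sum to the exponential of an eikonal phase (\cite{Eikonal}, for a review see \cite{Review}). K\"uhnel and Sundborg \cite{KS} compared the sizes of the terms in this exponential. They found that the number of rungs at the dominant impact parameter is Poisson distributed, with a mean that scales with energy like the entropy of a black hole.

A Poisson law, however, also describes a Boltzmann gas. It shows no Bose enhancement and no critical point, and the ladder contains no threshold for collapse. Later tests of the condensate picture turned to the gravitons emitted in $2 \to N$ processes \cite{TwoToN}. To see whether the exchanged gravitons condense, one needs the eikonal to all orders in the ratio of the Schwarzschild radius $R$ to the impact parameter $b$. We use two settings in which it is defined to all orders.

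The first is the reduced action of Amati, Ciafaloni and Veneziano (ACV) \cite{ACV}, a truncation of four-dimensional gravity which sums multi-H diagrams for two lightlike sources. For a particle hitting a ring it can be solved in closed form. There is then a critical point with exponent $3/2$, and the elastic amplitude tends to $\ee^{-\pi G s}$ in modulus as the ring shrinks \cite{ACV, CC}. Veneziano and Wosiek \cite{VW1} extended the model to general axisymmetric beams. They proved that a trapped-surface criterion excludes real solutions, and found the exponent $3/2$ numerically in examples (cf.~also \cite{MO}). The region beyond the critical point was explored on a coarse grid \cite{VW2}. We know of no analytic treatment of that region, or of the exponent, for general beams.

The second setting is a massless probe of a Schwarzschild black hole, where Einstein's equations are not truncated. All coefficients of the eikonal are known \cite{KNP, PS} (for recent resummations see \cite{BD}). Parnachev and Sen \cite{PS} computed its imaginary part inside the capture radius for $D = 4$, including the limit $b \to 0$, and asked for an interpretation.

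We show that in both settings the counting of Ref.~\cite{KS} gives exactly the number distribution of an ideal Bose gas, whose chemical potential reaches zero at the gravitational threshold. The same level density gives the absorption beyond threshold, and it is normalised by the Bekenstein-Hawking entropy with a definite coefficient. For beams no closed solution is available. The result follows instead from a bound on the phase of the gravitational field at complex energy. We also prove that the critical exponent is the same for all beams of bounded density, give a two-sided collapse criterion, and compute the condensate fraction.

In Sec.~\ref{sec:Eikonal} we define the distribution, state the central formula and derive its consequences. The formula is proved for beams in Secs.~\ref{sec:Beams} and \ref{sec:Complex}. Sec.~\ref{sec:Around} treats the critical point, Sec.~\ref{sec:Condensation} the condensate, and Sec.~\ref{sec:BH} the black-hole probe. Sec.~\ref{sec:Summary} discusses the scope of the results.

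\section{The Eikonal to All Orders}
\label{sec:Eikonal}

We set $\hbar = 1$ and $p = D - 3$, and keep the impact parameter or the beam profiles fixed. The semiclassical elastic amplitude is $\Sc = \ee^{\irm \chi}$, with $\chi = \sum_{k \geq 1} \chi_{k}$. Here $\chi_{k}$ is of degree $k$ in the energy of one of the colliding objects, which we call the source. It sums the connected classical diagrams in which the source emits $k$ gravitons. We call such a diagram a $k$-cluster, so that a rung of the ladder is a $1$-cluster. In the expansion
\begin{align}
	\Sc = \sum_{n_{1}, n_{2}, \ldots}\, \prod_{k} \frac{ ( \irm \chi_{k} )^{n_{k}} }{ n_{k}! }
	\label{eq:clusters}
\end{align}
a term with $n_{k}$ clusters of size $k$ contains $n = \sum_{k} k\, n_{k}$ gravitons.

As in Ref.~\cite{KS}, we weight each term by its modulus. All $\chi_{k}$ will turn out to be positive, so the $n_{k}$ are independent Poisson variables with means $\chi_{k}$, and
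\begin{align}
	\langle \lambda^{n} \rangle = \exp \sum_{k} ( \lambda^{k} - 1 )\, \chi_{k} \; .
	\label{eq:pgf}
\end{align}
The cumulants of $n$ are the derivatives of the phase $\chi$ with respect to the logarithm of the source energy. Keeping only $\chi_{1}$ gives the Poisson law.

Let $\ee^{\mu}$ be the source energy in units of its threshold value, with everything else fixed. Our central result is that
\begin{align}
	\chi_{k} = \frac{ \Nc_{*} }{ k - 1/p } \int_{0}^{\infty} \ee^{ ( k - 1/p ) ( \mu - \epsilon ) }\, \nu( \dd \epsilon )
	\qquad \text{for all } k > 1/p \; ,
	\label{eq:central}
\end{align}
\emph{where $\nu$ is a probability measure without atoms, independent of $\mu$, whose support begins at $\epsilon = 0$.} The parameters are
\begin{subequations}
\label{eq:parameters}
\begin{align}
	\text{beams:} && \ee^{\mu} &= s / s_{c} \; , & \Nc_{*} &= G s = \frac{ S_{\text{BH}} }{ 4 \pi } \; , \\
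	\text{probe:} && \ee^{\mu} &= ( b_{c} / b )^{p} \; , & \Nc_{*} &= \frac{ 2 \omega R }{ p } = \frac{ \Delta S_{\text{BH}} }{ 2 \pi } \; .
\end{align}
\end{subequations}
Here $S_{\text{BH}}$ is the entropy of a black hole of mass $\sqrt{s}$, and $b_{c}$ is the capture radius. The quantity $\Delta S_{\text{BH}} = \omega / T_{\text{H}}$ is the entropy that a black hole of temperature $T_{\text{H}} = p / 4 \pi R$ gains by absorbing a probe of energy $\omega$.

To interpret Eq.~\eqref{eq:central}, define the non-decreasing function
\begin{align}
	\Nc( \epsilon ) = \Nc_{*}\, \ee^{ ( \epsilon - \mu ) / p }\, \nu( [ 0, \epsilon ] ) \; .
	\label{eq:levels}
\end{align}
By Eq.~\eqref{eq:parameters} it does not depend on the source energy. Integration by parts turns Eq.~\eqref{eq:central} into $k \chi_{k} = \int \ee^{ k ( \mu - \epsilon ) } \dd \Nc( \epsilon )$. For $\mu < 0$ we can sum over $k$, and obtain\footnote{In $D = 4$ the term $k = 1$ has the usual Coulomb divergence. Given an infrared cutoff $L$, we end the spectrum at the value of $\epsilon$ that reproduces $\chi_{1}$. This value grows without bound as $L \to \infty$, so the effect on the terms $k \geq 2$ vanishes in that limit.}
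\begin{align}
	\chi = - \int \dd \Nc( \epsilon )\, \ln\big( 1 - \ee^{ \mu - \epsilon } \big) \; , \qquad
	\langle \lambda^{n} \rangle = \exp \int \dd \Nc( \epsilon )\, \ln \frac{ 1 - \ee^{ \mu - \epsilon } }{ 1 - \lambda\, \ee^{ \mu - \epsilon } } \; .
	\label{eq:Bose}
\end{align}
These are the logarithm of the partition function and the full number distribution of an ideal Bose gas at unit temperature, with chemical potential $\mu$ and $\Nc( \epsilon )$ levels below $\epsilon$. The clusters are distributed like Feynman's permutation cycles \cite{Feynman}. In particular,
\begin{align}
	N \equiv \langle n \rangle = \int \frac{ \dd \Nc( \epsilon ) }{ \ee^{ \epsilon - \mu } - 1 } \; , \qquad
	( \Delta n )^{2} = N + \int \frac{ \dd \Nc( \epsilon ) }{ ( \ee^{ \epsilon - \mu } - 1 )^{2} } \; .
	\label{eq:moments}
\end{align}
The ladder is the Boltzmann limit $\mu \to - \infty$.

Eq.~\eqref{eq:central} also continues the eikonal past threshold. For $p > 1$ it sums to $\Nc_{*} \int \Phi( \ee^{ \mu - \epsilon } )\, \nu( \dd \epsilon )$ with $\Phi( y ) = \int_{0}^{y} z^{-1/p} ( 1 - z )^{-1} \dd z$. For $p = 1$ the same expression gives $\chi - \chi_{1}$, with $\Phi( y ) = - \ln( 1 - y )$. We continue to $\mu + \irm 0$ at fixed $\Nc_{*}$. Then $\im \Phi$ stays bounded, and tends to $\pi$ for $y > 1$ and to zero for $y < 1$. Hence
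\begin{align}
	| \Sc |^{2} = \ee^{ - 2 \pi \Nc( \mu ) } \; , \qquad \Nc( \mu ) = \Nc_{*}\, \nu( [ 0, \mu ] ) \; .
	\label{eq:absorption}
\end{align}
The absorption counts the levels below the chemical potential. The ratio $\Nc( \mu ) / \Nc_{*}$ rises continuously and monotonically from zero at threshold to one as $\mu \to \infty$. It remains to prove Eq.~\eqref{eq:central}.

\subsection{Colliding Beams and the Critical Energy}
\label{sec:Beams}

Consider a central collision of two axisymmetric beams in $D = 4$. Let $\tau = r^{2}$ be the squared distance from the axis, $x = R^{2} = 4 G^{2} s$, and $w( \tau )$ the product of the fractions of the two beam energies within radius $r$. Thus $w$ is non-decreasing and $w( \infty ) = 1$. Our only assumption is that $w = O( \tau^{2} )$ at the axis. This holds for all beams of bounded density, and for a particle hitting a ring.

The eikonal of the ACV model is the on-shell action (Eqs.~(9), (10) and (27) of Ref.~\cite{VW1})
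\begin{align}
	\chi = G s \int_{0}^{L^{2}}\! \dd \tau \left[ \frac{ w }{ \rho } - \frac{ ( 1 - \dot\rho )^{2} }{ x } \right] , \qquad
	\ddot\rho = \frac{ x\, w }{ 2 \rho^{2} } \; , \qquad \rho( 0 ) = 0 \; , \quad \dot\rho( \infty ) = 1 \; ,
	\label{eq:ACV}
\end{align}
where a dot denotes $\dd / \dd \tau$. The cutoff is needed only in $\chi_{1} = G s \int_{0}^{L^{2}} w\, \dd \tau / \tau$, and we remove it elsewhere.

By a solution we mean one for which $v = \rho / \tau$ is continuous and free of zeros on $[ 0, \infty ]$. The boundary-value problem is then equivalent to
\begin{align}
	v = 1 - x\, K[ v^{-2} ] \; , \qquad
	K[ f ]( \tau ) = \frac{ 1 }{ 2 } \int_{0}^{\infty}\! \dd \tau' \min\!\Big( 1, \frac{ \tau' }{ \tau } \Big) \frac{ w( \tau' ) }{ \tau'^{2} }\, f( \tau' ) \; .
	\label{eq:integral}
\end{align}
The weight in this integral has finite mass,
\begin{align}
	U = \int_{0}^{\infty} \frac{ w\, \dd \tau }{ \tau^{2} } = \int \frac{ \dd w }{ \tau } \; ,
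\end{align}
so $K$ is compact on $C[ 0, \infty ]$ by the Arzel\`a-Ascoli theorem. It maps non-negative functions to non-negative, non-increasing ones that vanish at infinity. Since $U < \infty$, Gronwall's inequality also shows that a solution of the field equation, or of its linearisation, which vanishes at $\tau = 0$ is determined by its slope there. Finally, multiplying the field equation by $2 \dot\rho$ and integrating gives
\begin{align}
	\dot\rho^{2} + \frac{ x\, w }{ \rho } = 1 - x \int_{( \tau, \infty )} \frac{ \dd w }{ \rho } \; .
	\label{eq:energy}
\end{align}

Let $x_{c} = 4 G^{2} s_{c}$ be the supremum of those real $x$ for which a positive solution exists. This is the collapse threshold of Refs.~\cite{ACV, VW1}. For $x > 0$ a positive solution is convex, so $v \leq \dot\rho$ and $\dot\rho^{2} \ddot\rho \geq x w / 2 \tau^{2}$. Integration over $\tau$ gives $x U \leq 2/3$.

Conversely, solve $\ddot\rho_{0} = \Lambda w / 2 \rho_{0}^{2}$ with $\rho_{0}( 0 ) = 0$, $\dot\rho_{0}( 0 ) = 1$ and $\Lambda = 2 / U$. The solution obeys $\rho_{0} \geq \tau$ and so exists for all $\tau$. As in Eq.~\eqref{eq:energy}, its final slope $c$ satisfies $c^{2} = 1 + \Lambda \int \dd w / \rho_{0} \leq 3$. The function $\rho_{0} / c$ solves Eq.~\eqref{eq:ACV} with $x = \Lambda / c^{3}$. We have therefore shown that
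\begin{align}
	\frac{ 2 }{ 3 \sqrt{3} } \leq x_{c}\, U \leq \frac{ 2 }{ 3 } \; .
	\label{eq:two-sided}
\end{align}
One integral over the profiles thus fixes $\sqrt{s_{c}}$ within a factor $3^{1/4}$. The ring attains the lower bound. The numerical thresholds reported in Ref.~\cite{VW2} for equal homogeneous and equal Gaussian beams correspond to $x_{c} U \approx 0.44$ and $0.47$.

Perturbation theory converges all the way to $x_{c}$. To see this, put $u = 1 - v$ and iterate $u \mapsto x K[ ( 1 - u )^{-2} ]$, starting from zero. The $j$-th iterate is a power series in $x$ with non-negative coefficients, and agrees with the perturbation series through order $j$. If a positive solution $1 - \tilde u$ exists at $\tilde x > 0$, induction bounds all iterates by $\tilde u$ for $0 \leq x \leq \tilde x$. Each coefficient is largest at $\tau = 0$, so the series converges uniformly in $\tau$. Hence $v$ and $1 / v$ are analytic for $| x | < x_{c}$, and $v$ is positive and non-increasing in $x$ on $[ 0, x_{c} )$.

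\subsection{The Sum over Clusters at Complex Energy}
\label{sec:Complex}

Stationarity of the action gives $x\, \partial_{x} ( \chi / G s ) = x^{-1} \int ( 1 - \dot\rho )^{2} \dd \tau$ \cite{VW1}. From the field equation and Eq.~\eqref{eq:energy},
\begin{align}
	\frac{ \dd }{ \dd \tau } \big[ 2 \rho\, ( \dot\rho - 1 ) \big] = ( 1 - \dot\rho )^{2} - x \int_{( \tau, \infty )} \frac{ \dd w }{ \rho } \; .
\end{align}
The bracket vanishes at $\tau = 0$ and tends to $- x$ at infinity. Integrating, we find
\begin{align}
	x\, \partial_{x} \frac{ \chi }{ G s } = g( x ) - 1 \; , \qquad g( x ) \equiv \int \frac{ \dd w( \tau ) }{ v( \tau; x ) } \; .
	\label{eq:g}
\end{align}
Since $\dd w$ is a probability measure, the phase of $g$ is controlled by that of $v$.

Let $x = | x |\, \ee^{ \irm \phi }$ with $0 < \phi < \pi$, and put $\gamma = ( \pi - \phi ) / 3$. We call a solution \emph{admissible} if $\im( x / v^{3} ) > 0$ on all of $[ 0, \infty ]$. This condition is open, and the perturbative solution satisfies it for small imaginary $x$. We now show that this solution extends, as an admissible one, to the entire upper half-plane.

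First we bound admissible solutions. Choose $\arg v$ continuous with $\arg v( \infty ) = 0$. Admissibility means $0 < \phi - 3 \arg v < \pi$. The field equation gives
\begin{align}
	\frac{ \dd }{ \dd \tau } \im( \bar\rho\, \dot\rho ) = \frac{ w\, | v |^{2} }{ 2 \tau }\, \im \frac{ x }{ v^{3} } \geq 0 \; .
\end{align}
Since $\im( \bar\rho \dot\rho ) = | \rho |^{2} \partial_{\tau} \arg v$ vanishes at $\tau = 0$, the phase $\arg v$ is non-decreasing. Therefore
\begin{align}
	- \gamma < \arg v \leq 0 \; , \qquad - 3 \gamma \leq \arg\big( - x / v^{2} \big) < - \gamma \; .
	\label{eq:sector}
\end{align}
It follows that $- \ee^{ 3 \irm \gamma / 2 } x / v^{2}$ has positive real part. The kernel of $K$ is positive, so Eq.~\eqref{eq:integral} yields
\begin{align}
	| v | \geq \operatorname{Re}\big( \ee^{ 3 \irm \gamma / 2 } v \big) \geq \cos( 3 \gamma / 2 ) = \sin( \phi / 2 ) \; .
	\label{eq:lower}
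\end{align}

Second, admissible solutions have no zero modes. The linearisation of Eq.~\eqref{eq:integral} is the operator $f \mapsto f - 2 x K[ v^{-3} f ]$. If $f$ lies in its kernel, then $\eta = \tau f$ obeys
\begin{align}
	\ddot\eta = - 2 V \eta \; , \qquad V \equiv \frac{ x\, w }{ 2 \rho^{3} } \; ,
	\label{eq:linear}
\end{align}
with $\eta( 0 ) = 0$, and with $\eta = o( \tau )$ and $\dot\eta = o( 1 / \tau )$ at infinity. Multiplication by $\bar\eta$ gives $\int | \dot\eta |^{2} = 2 \int V | \eta |^{2}$. As $\im V > 0$ wherever $w > 0$, the imaginary part of this identity forces $w f = 0$, and then $f = 2 x K[ v^{-3} f ] = 0$. By the Fredholm alternative and the implicit-function theorem, each admissible solution continues uniquely and analytically to neighbouring $x$.

Third, admissibility survives limits. Take admissible solutions at points $x_{j} \to x$, with $\im x > 0$. By Eq.~\eqref{eq:lower} and the compactness of $K$, a subsequence converges uniformly to a solution. Its phase is non-decreasing and lies in $[ - \gamma, 0 ]$, so it is admissible unless $\arg v( 0 ) = - \gamma$. In that case $\tilde\rho = \ee^{ \irm \gamma } \rho$ would solve the real equation $\ddot{\tilde\rho} = - | x | w / 2 \tilde\rho^{2}$ with real initial data. It would then be real for all $\tau$, which contradicts $v( \infty ) = 1$.

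The admissible solutions thus project onto the upper half-plane by a proper local homeomorphism, that is, by a covering. The half-plane is simply connected, so the perturbative solution extends analytically to all of it. Eqs.~\eqref{eq:sector} and \eqref{eq:lower} give
\begin{align}
	0 \leq \arg g( x ) \leq \frac{ \pi - \phi }{ 3 } \; , \qquad | g( x ) | \leq \frac{ 1 }{ \sin( \phi / 2 ) } \; .
	\label{eq:g-sector}
\end{align}
In particular $\im g \to 0$ on the negative axis. By Schwarz reflection, $g$ is analytic and non-negative there.

We now use the following characterisation \cite{LP}. A function $F$ that is analytic with $\im F \geq 0$ in the upper half-plane, and analytic and non-negative on $( - \infty, 1 )$, has the form $F( z ) = \int ( 1 - z y )^{-1} \sigma( \dd y )$ for a finite positive measure $\sigma$ on $[ 0, 1 ]$. This applies to $g$ with $z = x / x_{c}$, and $g( 0 ) = 1$ shows that $\sigma$ has unit mass.

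The measure $\sigma$ has no atoms. An atom at $y > 0$ would make $\arg g( x_{c} / y + \irm \delta )$ tend to $\pi / 2$ as $\delta \to 0$, against Eq.~\eqref{eq:g-sector}. To exclude $y = 0$, let $x \to \irm \infty$ and put $J = | x |\, K[ | v |^{-2} ]$. The second sector in Eq.~\eqref{eq:sector} has half-angle $\gamma < \pi / 3$, so $J / 2 \leq | v - 1 | \leq J$. Since $J$ is non-increasing in $\tau$,
\begin{align}
	J( \tau ) \big[ 1 + J( \tau ) \big]^{2} \geq \frac{ | x | }{ 2 } \int_{\tau}^{\infty} \frac{ w\, \dd \tau' }{ \tau'^{2} } \; .
\end{align}
Thus $| v | \to \infty$ at each finite $\tau$, and dominated convergence gives $\sigma( \{ 0 \} ) = g( \irm \infty ) = 0$.

Setting $y = \ee^{ - \epsilon }$ turns $\sigma$ into an atomless probability measure $\nu$ on $[ 0, \infty )$. Integrating Eq.~\eqref{eq:g}, we arrive at
\begin{align}
	g = \int \frac{ \nu( \dd \epsilon ) }{ 1 - \ee^{ \mu - \epsilon } } \; , \qquad
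	\chi = \chi_{1} - G s \int \ln\big( 1 - \ee^{ \mu - \epsilon } \big)\, \nu( \dd \epsilon ) \; .
	\label{eq:beam-result}
\end{align}
This is Eq.~\eqref{eq:central} with $p = 1$ and $\Nc_{*} = G s$. That the support of $\nu$ reaches $\epsilon = 0$ is shown in Sec.~\ref{sec:Around}. The perturbative coefficients are the moments of $\sigma$, so they determine the absorption \eqref{eq:absorption} uniquely.

As a check, for a ring of radius $b$ one has $g = 1 / t$ with $t ( 1 - t^{2} ) = x / b^{2}$. Eq.~\eqref{eq:g} then gives $( \chi - \chi_{1} ) / G s = 1 - 1/t - \ln[ t ( 1 + t )^{2} / 4 ]$, which is the known action \cite{ACV, CC}. The Bose enhancement is
\begin{align}
	( \Delta n )^{2} - N = G s\, ( g - 1 + x\, \partial_{x} g ) = G s\, \frac{ ( 1 - t ) ( 1 + 3 t ) }{ 3 t^{2} - 1 } \; .
\end{align}
It is infrared finite, and diverges at the critical point $t^{2} = 1/3$.

\subsection{Around the Critical Energy}
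\label{sec:Around}

The bottom of the spectrum depends on how the real solution ends at $x_{c}$. Following a strategy of Crandall and Rabinowitz \cite{CR}, we use its stability to show that $v$ stays away from zero.

For $0 < x < x_{c}$ the function $h = \rho - 3 x\, \partial_{x} \rho$ solves Eq.~\eqref{eq:linear}, and $h \geq \rho > 0$. Thus $h$ is concave and non-decreasing, while $\rho$ is convex. The logarithmic slopes $Y = \tau \dot\rho / \rho$ and $Z = \tau \dot h / h$ therefore satisfy $Y \geq 1$ and $0 \leq Z \leq 1$, and both equal one at $\tau = 0$. With a prime for $\tau\, \dd / \dd \tau$,
\begin{align}
	Y' = Y - Y^{2} + \tau^{2} V \; , \qquad Z' = Z - Z^{2} - 2 \tau^{2} V \; .
	\label{eq:Riccati}
\end{align}
The potential cancels in $\Sigma = 2 Y + Z$, and $2 Y^{2} + Z^{2} \geq \Sigma^{2} / 3$ gives $\Sigma' \leq \Sigma ( 1 - \Sigma / 3 )$. Since $\Sigma$ starts at three, $2 \leq \Sigma \leq 3$ everywhere. Moreover,
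\begin{align}
	( \ln v )' = Y - 1 \leq Y ( Y - 1 ) = \tfrac{1}{2} Z ( 1 - Z ) - \tfrac{1}{2} \Sigma' \leq \tfrac{1}{8} - \tfrac{1}{2} \Sigma' \; .
	\label{eq:slope}
\end{align}

Fix $\tau_{1}$ with $w( \tau_{1} ) > 0$. Eq.~\eqref{eq:energy} gives $v( \tau_{1} ) \geq x\, w( \tau_{1} ) / \tau_{1}$, and $v$ is non-decreasing in $\tau$. For $\tau < \tau_{1}$, integrating Eq.~\eqref{eq:slope} gives $v( \tau ) \geq \ee^{-1/2} v( \tau_{1} ) ( \tau / \tau_{1} )^{1/8}$. We also have $Y ( Y - 1 ) = \tau^{2} V - Y'$ and $Y( \infty ) = 1$, so
\begin{align}
	- \ln v( 0 ) \leq \int_{0}^{\infty} \tau V\, \dd \tau = \frac{ x }{ 2 } \int_{0}^{\infty} \frac{ w\, \dd \tau }{ \tau^{2} v^{3} } \; .
\end{align}
The last integrand is $O( \tau^{-3/8} )$ at small $\tau$ and $O( \tau^{-2} )$ at large $\tau$, uniformly as $x \to x_{c}$. Hence $v$ stays bounded away from zero. By monotonicity in $x$ and compactness of $K$, it converges uniformly to a solution $\rho_{c} / \tau$ at $x_{c}$.

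The linearisation at $\rho_{c}$ has a zero mode $\eta$, since otherwise positive solutions would exist beyond $x_{c}$. This mode is unique if we set $\dot\eta( 0 ) = 1$. It is the limit of the non-decreasing functions $h / \dot h( 0 )$, so it is positive, and it grows at most logarithmically. Write $\rho = \rho_{c} + \xi \eta + \ldots$ and integrate the field equation against $\eta$. This gives the solvability condition
\begin{align}
	( x_{c} - x ) \int \frac{ w\, \eta }{ \rho_{c}^{2} }\, \dd \tau = 3 x_{c}\, \xi^{2} \int \frac{ w\, \eta^{3} }{ \rho_{c}^{4} }\, \dd \tau + O( \xi^{3} ) \; .
\end{align}
Both integrals are finite and positive. By Lyapunov-Schmidt reduction, the nearby solutions form one analytic curve parametrised by $\xi$, on which $x$ has a non-degenerate maximum. The perturbative branch has $\rho \geq \rho_{c}$, hence $\xi > 0$.

Along this curve $g = g( x_{c} ) - \xi \int \tau \eta\, \rho_{c}^{-2} \dd w + O( \xi^{2} )$. So $g$ is analytic in $( 1 - x / x_{c} )^{1/2}$, and
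\begin{align}
	g( x ) = g( x_{c} ) - C \sqrt{ 1 - x / x_{c} } + O( 1 - x / x_{c} ) \; , \qquad C > 0 \; .
\end{align}
By Eq.~\eqref{eq:beam-result}, the boundary value of $\im g$ is $\pi$ times the density of $\nu$. For small $\epsilon$, large $k$ and small $\mu > 0$, respectively, we obtain
\begin{align}
	\nu( \dd \epsilon ) \simeq \frac{ C }{ \pi } \sqrt{ \epsilon }\, \dd \epsilon \; , \qquad
	\chi_{k} \simeq \frac{ C\, G s }{ 2 \sqrt{\pi} }\, \frac{ \ee^{ ( k - 1 ) \mu } }{ k^{5/2} } \; , \qquad
	\im \chi \simeq \frac{ 2 }{ 3 }\, C\, G s\, \mu^{3/2} \; .
	\label{eq:edge}
\end{align}
This proves the universality of the exponent $3/2$ indicated by the numerical work of Ref.~\cite{VW1}. The level density has the same edge as that of a non-relativistic gas in three dimensions.

The function $h$ also gives the first quantum correction, of relative order $1 / G s$ in $\ln \Sc$, if the model is quantised by a path integral over $\rho$ as in Ref.~\cite{CC}. By the Gelfand-Yaglom formula the fluctuation determinant is $\dot h( \infty ) / \dot h( 0 )$. Below threshold, the perturbative saddle point therefore carries the factor $[ ( 1 - 3 x\, \partial_{x} )\, v( 0; x ) ]^{1/2}$ for any profile. For the ring this is $[ 2 t / ( 3 t^{2} - 1 ) ]^{1/2}$, in agreement with Eq.~(55) of Ref.~\cite{CC}.

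\subsection{Condensation}
\label{sec:Condensation}

By Eq.~\eqref{eq:edge}, the mean number $N = \sum_{k} k \chi_{k}$ tends to a finite value $N_{c}$ as $\mu \to 0$. This is Einstein's saturation. We now ask how the gravitons are arranged in those terms of Eq.~\eqref{eq:clusters} which contain a given number $n$ of them.

Fix the profiles and the cutoff, and write $\chi_{k} = \alpha\, c_{k}\, \ee^{ k \mu }$ with $\alpha = G s_{c} = x_{c} / 4 G$. We take the classical limit $\alpha \to \infty$, with $n / N_{c} \to \zeta$ and $0 < \zeta \neq 1$. The weights conditioned on $n$ do not depend on $\mu$, so we may choose any $\mu \leq 0$. Without conditioning, the probability that a given $n_{k} / \alpha$ differs from $c_{k} \ee^{ k \mu }$ by a fixed amount is exponentially small in $\alpha$. This remains true after conditioning, provided that the probability $P_{n}$ of the condition is at least a power of $1 / \alpha$.

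For $\zeta < 1$, choose $\mu$ so that $N = n$. Then $\mu$ has a negative limit, and $\sum_{k \geq 2} k\, n_{k}$ has variance $O( \alpha )$. With probability at least $1/2$ this sum lies within $O( \sqrt\alpha )$ of its mean. The Poisson variable $n_{1}$ then supplies the exact remainder with probability at least of order $\alpha^{-1/2}$, which bounds $P_{n}$.

For $\zeta > 1$, choose $\mu = 0$. By Eq.~\eqref{eq:central}, $k c_{k}$ decreases to zero for $k \geq 2$, so for large $n$ we have $k \chi_{k} \geq n \chi_{n}$ for all $k \leq n$. Differentiating Eq.~\eqref{eq:pgf} and using Markov's inequality,
\begin{align}
	n P_{n} = \sum_{k = 1}^{n} k \chi_{k} P_{n - k} \geq n \chi_{n} \sum_{j < n} P_{j} \geq n \chi_{n} \Big( 1 - \frac{ N_{c} }{ n } \Big) \; .
\end{align}
By Eq.~\eqref{eq:edge}, $P_{n}$ is at least of order $\alpha^{-3/2}$.

In both cases $n_{k} / \alpha \to c_{k} \ee^{ k \mu }$ in probability for each $k$. Clusters of finite size thus hold all gravitons if $\zeta < 1$, but only $N_{c}$ of them if $\zeta > 1$:
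\begin{align}
	\lim_{k_{0} \to \infty}\, \lim_{\alpha \to \infty}\, \frac{ 1 }{ n } \sum_{k > k_{0}} k\, n_{k} = \max\Big( 0,\, 1 - \frac{ 1 }{ \zeta } \Big) \; .
	\label{eq:fraction}
\end{align}
This is Bose-Einstein condensation in the sense of long cycles \cite{Feynman}, with the condensate fraction $1 - N_{c} / n$ of the ideal gas. It sets in at exactly the mean graviton number of a collision at the collapse threshold.

\subsection{Scattering off a Black Hole}
\label{sec:BH}

Now let the source be a Schwarzschild black hole of radius $R$ in $D \geq 4$ dimensions. The eikonal of a massless probe of energy $\omega$ has the coefficients (Eq.~(3.3) of Ref.~\cite{PS})
\begin{align}
	\chi_{k} = \frac{ \omega b }{ p k - 1 }\, \Theta( k )\, \ee^{ k \mu } \; , \qquad
	\Theta( k ) = \Big( \frac{ R }{ b_{c} } \Big)^{p k}\, \frac{ \sqrt{\pi}\; \Gamma\big( ( a + 1 ) k + \tfrac{1}{2} \big) }{ \Gamma( k + 1 )\, \Gamma( a k + 1 ) } \; ,
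	\label{eq:probe}
\end{align}
where $a = p / 2$, and the capture radius is given by $( R / b_{c} )^{p} = a^{a} / ( a + 1 )^{a + 1}$. We treat $k > 0$ as continuous and apply a standard method for ratios of gamma functions (cf.~\cite{KP}).

Stirling's formula gives $\Theta( k ) \simeq 1 / ( \sqrt{p}\, k )$ and $\partial_{k} \ln \Theta \to 0$ at large $k$. Insert $\partial_{z}^{2} \ln \Gamma( z ) = \int_{0}^{\infty} t\, \ee^{ - z t } ( 1 - \ee^{-t} )^{-1} \dd t$ into $\partial_{k}^{2} \ln \Theta$ and integrate once from infinity. The result is
\begin{align}
	- \partial_{k} \ln \Theta = \int_{0}^{\infty} \ee^{ - k t } B( t )\, \dd t \; , \qquad
	B( t ) = \frac{ 1 }{ 2 \sinh \frac{ t }{ 2 ( a + 1 ) } } - \frac{ 1 }{ \ee^{t} - 1 } - \frac{ 1 }{ \ee^{t / a} - 1 } \; .
\end{align}
The function $B$ is bounded, with $B( 0 ) = 1$. It is also positive. Indeed, $c \sinh( t / 2 c )$ decreases with $c$, so for $c = 1$ and $c = a$,
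\begin{align}
	\frac{ 1 }{ \ee^{t / c} - 1 } < \frac{ 1 }{ 2 \sinh \frac{ t }{ 2 c } } < \frac{ c }{ a + 1 }\, \frac{ 1 }{ 2 \sinh \frac{ t }{ 2 ( a + 1 ) } } \; ,
\end{align}
and adding the two cases gives $B > 0$. For $u \geq 0$ we therefore have
\begin{align}
	\frac{ \Theta( 1/p + u ) }{ \Theta( 1/p ) } = \exp\left[ - \int_{0}^{\infty} \big( 1 - \ee^{ - u t } \big)\, \ee^{ - t / p } B( t )\, \frac{ \dd t }{ t } \right] = \int_{0}^{\infty} \ee^{ - u \epsilon }\, \nu( \dd \epsilon ) \; .
	\label{eq:Levy}
\end{align}
The middle expression is the L\'evy-Khintchine form of the Laplace transform of a probability measure, which defines $\nu$. Its L\'evy measure has infinite mass, so $\nu$ has no atoms (Theorem 27.4 of Ref.~\cite{Sato}). Its support reaches zero because $\Theta$ decays only as a power.

At $k = 1/p$ two gamma functions in Eq.~\eqref{eq:probe} cancel, leaving $\Theta( 1/p ) = 2 R / b_{c}$. With $b = b_{c}\, \ee^{ - \mu / p }$, Eqs.~\eqref{eq:probe} and \eqref{eq:Levy} become Eq.~\eqref{eq:central} with $\Nc_{*} = 2 \omega R / p$. This completes the proof.

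Eq.~\eqref{eq:absorption} now shows that in every dimension $| \Sc |^{2}$ falls monotonically from one at $b = b_{c}$ to $\ee^{ - \omega / T_{\text{H}} }$ as $b \to 0$. For $D = 4$ the limit agrees with Eq.~(A.8) of Ref.~\cite{PS}, and reflection with this Boltzmann factor has been discussed before \cite{Kuchiev}. At small angle $\theta$ and for $D > 4$ we have $N \simeq \chi_{1} \propto \Nc_{*}\, \theta^{ ( D - 4 ) / ( D - 3 ) }$, which is the angular scaling of Ref.~\cite{KS}. Near capture, instead,
\begin{align}
	\chi_{k} \simeq \frac{ \omega b }{ p^{3/2} }\, \frac{ \ee^{ k \mu } }{ k^{2} } \quad ( k \to \infty ) \; , \qquad
	N \simeq \frac{ \omega b_{c} }{ p^{3/2} } \ln \frac{ 1 }{ | \mu | } \; .
\end{align}
This is the behaviour of a Bose gas in two dimensions. The chemical potential vanishes at capture, but $N$ does not saturate, because the probe can orbit for an arbitrarily long time.

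\section{Summary and Discussion}
\label{sec:Summary}

In both settings, gravitational non-linearities turn the Poisson distribution of the ladder into the exact distribution \eqref{eq:Bose} of an ideal Bose gas. The fugacity is the source energy in units of its threshold value, and the levels below the chemical potential give the absorption. For every beam profile in our class, the suppression factor \eqref{eq:absorption} obeys $| \Sc |^{2} \geq \ee^{ - S_{\text{BH}} / 2 }$, and its exponent saturates this bound at high energy. The transition has exponent $3/2$ and is a condensation in the sense of Eq.~\eqref{eq:fraction}. For the probe, the limiting exponent is the entropy gained by the black hole.

These results have three limitations. First, the ACV action omits rescattering \cite{Rescattering}, and we have not included the additional damping of its elastic amplitude by radiation. The probe calculation neglects back-reaction. We have not proved Bose statistics for two massless particles in full general relativity. Second, as in Ref.~\cite{KS}, the gravitons are virtual and the weights are moduli of terms in an amplitude. Eq.~\eqref{eq:fraction} concerns these classical weights, and quantum corrections to very large clusters need not be small. The levels $\epsilon$ have not been identified with on-shell states. Third, Eq.~\eqref{eq:absorption} describes the analytic continuation of the perturbative saddle point. It does not say which channels receive the missing probability, a known difficulty of the model \cite{Unitarity}.

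The Bose form is much stronger than positivity of the $\chi_{k}$. It requires all Hankel matrices built from the numbers $( k - 1/p ) \chi_{k}$, $k > 1/p$, to be positive. It fails for slow particles in $D = 4$, where the Newtonian deflection $2 \arctan( G M / b v_{\infty}^{2} )$ already has a negative third-order term. Whether the inequalities survive the inclusion of rescattering is open. Higher-loop calculations of multi-H diagrams \cite{MultiH} may make it possible to test them.

\end{document}
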